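\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title{Phase classes and sharp upper bounds on the number of robust positive roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of robust positive roots of a sparse polynomial system by the top Betti number of a hyperplane arrangement complement, which depends only on the matroid of the coefficient matrix. The bound covers all nondegenerate positive roots whenever the coefficients lie outside the amoeba of the discriminant. In every system, it also covers the roots that survive real perturbations by a factor depending only on the number of terms. In both cases we obtain Kushnirenko's bound $\prod(m_i-1)$, which is false for arbitrary roots, and we show that the exact maximum for $n$ equations with $n+k+1$ monomials is $\binom{n+k}{n}$. Any excess over these bounds is accounted for by the intermediate Betti numbers of a compact manifold attached to the system. We also prove a converse to the tropical lower bound of Rose and Telek.
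\end{abstract}

\section{Introduction}

The number of complex roots of a generic sparse polynomial system is a mixed volume. The number of positive roots, which is what matters for the steady states of a reaction network, is much less understood. In one variable it is governed by Descartes' rule of signs. In several variables, Khovanskii \cite{Kh} proved that the number of nondegenerate positive roots is bounded in terms of the number of monomials alone.

The natural candidates for a sharp bound have turned out to be false. Kushnirenko proposed $\prod_i(m_i-1)$ for $n$ equations with $m_1,\dots,m_n$ terms, and Itenberg and Roy \cite{IR} proposed a refinement that takes signs into account. Counterexamples were found by Haas \cite{Ha} and by Li and Wang \cite{LW}, respectively. For $n$ equations with $n+k+1$ monomials in total, Bihan \cite{Bi26} and Wang and Wang \cite{WW} recently constructed systems with $\binom{n+k}{n}$ positive roots, but the maximum for $n=k=2$ is $8$ rather than $6$ \cite{WW}. The upper bounds of \cite{BS,WW} are of order $2^{\binom k2}n^k$.

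In this paper we show that these three candidates are exactly right for the roots that are robust under changes of the coefficients. We work with \emph{vertically parametrized} systems
\begin{equation}\label{eq:system}
N\diag(\kappa)\,x^A=0,\qquad N\in\R^{n\times r},\quad A\in\Z^{n\times r},\quad \kappa\in\R^r_{>0},
\end{equation}
where $N$ has rank $n$. Columns of $A$ may repeat, so this includes systems in which every term has its own parameter. Rose and Telek \cite{RT} gave a tropical lower bound on the number of positive roots of \eqref{eq:system}, which was developed further in \cite{F+}. Our upper bound is
\begin{equation}\label{eq:mu}
\mu(N)=\sum_{S}(-1)^{n-|S|},
\end{equation}
where $S$ runs over the linearly independent sets of columns of $N$, including the empty set. It equals $\prod_i(m_i-1)$ if every term has its own parameter, and $\binom{r-1}{n}$ if $N$ is generic.

We call a positive root \emph{phase-robust} if it continues as a nondegenerate complex root under arbitrary rotations of the $\kappa_j$ in the complex plane. We call it \emph{$R$-robust} if it continues as a nondegenerate positive root when the $\kappa_j$ are multiplied by arbitrary factors between $1/R$ and $R$. Theorem~\ref{thm:phase} states that there are at most $\mu(N)$ phase-robust roots. In particular, there are at most $\mu(N)$ nondegenerate positive roots whenever $\log\kappa$ lies outside the amoeba of the discriminant. Theorem~\ref{thm:real} gives the same bound for $R$-robust roots, with $R$ depending only on $r$. Both theorems are sharp in the two classical cases (Corollaries~\ref{cor:unmixed} and~\ref{cor:mixed}).

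Theorem~\ref{thm:phase} comes from a result on arbitrary systems, Theorem~\ref{thm:main}. Put $k=r-n-1$. Rotating the parameters sweeps out a set of complex roots, whose connected components we call \emph{phase classes}. After a small perturbation of the system, they are compact $k$-manifolds. We prove that there are at most $\mu(N)$ of them, and that a class with total Betti number $b$ contains at most $b-2^k+1$ nondegenerate positive roots. The class of a phase-robust root is a torus, so it contains only one. We do not bound $b$ in general, and therefore we do not determine the growth of the unrestricted fewnomial number.

For a fixed matrix $N$ one can say more. Theorem~\ref{thm:converse} shows that the maximum of the lower bound of \cite{RT} is also an upper bound on the number of $R$-robust roots, with an explicit $R$ that does not depend on the exponents. As a special case, the Itenberg--Roy bound holds for $\sqrt m$-robust roots, where $m=\max_i m_i$.

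The closest earlier result is Bihan's proof of Kushnirenko's bound for tropical polynomial systems \cite{Bi16}. Erg\"ur and de Wolff \cite{EW} related the tropical regime to unbounded components of the complement of a discriminant amoeba. Theorem~\ref{thm:phase} also covers the bounded components, where the number of positive roots can exceed the tropical bound (Example~\ref{ex:bounded}). Our proofs do not use the Khovanskii--Rolle method. They combine Gale duality \cite{BS} with a topological property of Runge pairs due to Andreotti and Narasimhan \cite{AN}. Homological independence of tori associated with amoebas appears, in a different setting, in \cite{FPT}.

Section~\ref{sec:background} collects what we need about Gale duality and hyperplane arrangements. Phase classes are studied in Section~\ref{sec:classes}, and the two bounds on robust roots are proved in Section~\ref{sec:robust}. Section~\ref{sec:applications} treats the tropical bound, the classical fewnomial problems and reaction networks.

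\paragraph{\textbf{Notation.}}
We write $\alpha_1,\dots,\alpha_r$ for the columns of $A$, $\one$ for the all-ones vector, and $\ast$ for the coordinatewise product. Logarithms, exponentials and absolute values of vectors are taken coordinatewise. A root is \emph{nondegenerate} if the Jacobian matrix is invertible there. Homology and cohomology have coefficients in $\Z/2$ unless stated otherwise, and $b_*(T)$ is the sum of the Betti numbers of $T$.

\section{Background on Gale duality and arrangements}\label{sec:background}

\subsection{Gale duality}

Let $\widehat A$ be the matrix $A$ with the row $\one$ appended. The Jacobian matrix of \eqref{eq:system} in logarithmic coordinates is $N\diag(y)A^\top$, where $y=\kappa\ast x^A$. At a root, it annihilates every $z$ with $A^\top z\in\R\one$. Hence there are no nondegenerate roots unless $\widehat A$ has rank $n+1$, and we assume this from now on. Put $k=r-n-1$, and choose $B\in\Z^{k\times r}$ whose rows form a basis of $\ker\widehat A$.

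Consider the $k$-dimensional complex manifold
\[
X=\{[y]\in\mathbb P(\ker_{\C}N)\mid y_1\cdots y_r\neq0\},
\]
which we may assume to be nonempty. Its points with a positive representative form a closed real submanifold $X_{>0}$. Since $B\one=0$, the map and the holomorphic one-forms
\[
\Phi\colon X\to\R^k,\quad \Phi(y)=B\log|y|,\qquad\qquad \omega_i=\sum_{j=1}^r B_{ij}\frac{dy_j}{y_j}\quad(1\le i\le k)
\]
are well defined. A point of $X$ is \emph{nondegenerate} if $\omega_1,\dots,\omega_k$ are linearly independent there. Near such a point, a branch of $B\log y$ is a holomorphic chart with real part $\Phi$. In particular, $\Phi|_{X_{>0}}$ is a local diffeomorphism at its nondegenerate points.

\begin{definition}
Put $p=B\log\kappa$. The \emph{phase locus} of \eqref{eq:system} is $Z=\Phi^{-1}(p)$. Its connected components are the \emph{phase classes}. A class is \emph{regular} if it is a compact $k$-dimensional submanifold of $X$ without boundary.
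\end{definition}

Thus $Z$ consists of the points $[\kappa\ast e^{i\theta}\ast x^A]$, where $\theta\in\R^r$ and $x\in(\C^*)^n$ is a root for the parameters $\kappa\ast e^{i\theta}$. It is semialgebraic, so each class is open in $Z$. The following lemma is a form of Gale duality \cite{BS}.

\begin{lemma}\label{lem:gale}
The map $x\mapsto[\kappa\ast x^A]$ is a bijection from the positive roots of \eqref{eq:system} to $Z\cap X_{>0}$. A root $x\in(\C^*)^n$ for parameters $\kappa'\in(\C^*)^r$ is nondegenerate if and only if the point $[\kappa'\ast x^A]$ is nondegenerate.
\end{lemma}

\begin{proof}
A positive vector $y$ satisfies $B\log y=p$ if and only if $\log y-\log\kappa=c\one+A^\top z$ for some $(c,z)$, which is then unique. This proves the first claim, with $x=e^z$.

Now let $y=\kappa'\ast x^A$. The tangent space of $X$ at $[y]$ is $\ker_\C N/\C y$. A vector $v\in\C^r$ is annihilated by all $\omega_i$ if and only if $v=y\ast(c\one+A^\top z)$. Such a vector lies in $\ker_\C N$ if and only if $N\diag(y)A^\top z=0$, and it lies in $\C y$ if and only if $z=0$.
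\end{proof}

We identify positive roots with their images in $Z$.

\begin{example}
For $\kappa_1-\kappa_2x+\kappa_3x^2=0$, write the points of $X$ as $[s:1:1-s]$ with $s\neq0,1$. The phase locus is the Cassini curve $|s(1-s)|=c$, where $c=\kappa_1\kappa_3/\kappa_2^2$. For $c<1/4$ it consists of two ovals. Each contains one positive root, and together they form a basis of $H_1(X)$. For $c>1/4$ there is a single oval and no positive root.
\end{example}

\subsection{Complements of hyperplane arrangements}

The manifold $X$ is the complement of a hyperplane arrangement, whose matroid is dual to the column matroid of $N$. Its cohomology was determined by Brieskorn and by Orlik and Solomon.

\begin{theorem}[{\cite[Chapters 3 and 5]{OT}}]\label{thm:OS}
The ring $H^*(X;\Z)$ is torsion free and is generated by the classes of $\frac1{2\pi i}\,d\log(y_j/y_1)$. The rank of $H^k(X;\Z)$ is the number of bases of the dual matroid that contain no broken circuit.
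\end{theorem}

This number is the value at $(1,0)$ of the Tutte polynomial of the dual matroid. Equivalently, it is the value at $(0,1)$ of the Tutte polynomial of $N$, which is \eqref{eq:mu}. Each of these bases has $k+1$ elements and contains the smallest element of the ground set. Therefore
\begin{equation}\label{eq:betti}
\dim H_k(X)=\mu(N)\le\binom{r-1}{k}=\binom{n+k}{n}.
\end{equation}
By \eqref{eq:mu}, the number $\mu$ is multiplicative over the blocks of a block diagonal matrix, and it equals $m-1$ for a single row with $m$ nonzero entries.

\section{Phase classes}\label{sec:classes}

In this section we bound the number of phase classes and the number of positive roots in each of them. We need two lemmas. The first is an instance of the theorem on Runge pairs in \cite{AN}, and we include its proof.

\begin{lemma}\label{lem:runge}
If $U\subseteq\R^k$ is open and convex, then $H_k(\Phi^{-1}(U))\to H_k(X)$ is injective.
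\end{lemma}

\begin{proof}
Let $\gamma$ be a $k$-cycle in $\Phi^{-1}(U)$ that bounds in $X$. The functions $y_i/y_j$ embed $X$ as a closed submanifold of an affine space. Hence $\varphi=\sum_{i,j}|y_i/y_j|^2$ is a strictly plurisubharmonic exhaustion function. Choose $c$ such that $\varphi<c$ on the support of $\gamma$.

Choose a polytope $P=\{\ell_1\le0,\dots,\ell_q\le0\}\subseteq U$ that contains the image of this support under $\Phi$. Let $g$ be a smooth convex function on $\R$ that vanishes on $(-\infty,0]$ and is positive elsewhere. Then $\rho=\sum_i g\circ\ell_i$ is convex, vanishes on $P$, and is bounded away from zero outside $U$. The coordinates of $\Phi$ are pluriharmonic, so $\rho\circ\Phi$ is plurisubharmonic. For large $C$, the function $\psi=\varphi+C\,\rho\circ\Phi$ is therefore a strictly plurisubharmonic exhaustion function with $\psi<c$ on $\gamma$ and $\psi>c+1$ outside $\Phi^{-1}(U)$. A perturbation that is small in the strong $C^2$ topology preserves these properties, so we may assume that $\psi$ is a Morse function and that $c$ is a regular value.

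The critical points of a strictly plurisubharmonic function on $X$ have index at most $k$, because the real Hessian cannot be negative definite on a complex line. Hence $X$ arises from $X_c=\{\psi\le c\}$, up to homotopy, by attaching cells of dimension at most $k$ \cite{Mi}. It follows that $H_{k+1}(X,X_c)=0$. Thus $\gamma$ bounds in $X_c\subseteq\Phi^{-1}(U)$.
\end{proof}

The second lemma is of Borsuk--Ulam type.

\begin{lemma}\label{lem:odd}
Let $T$ be a closed $k$-manifold with a smooth involution $\iota$, and let $f\colon T\to(S^1)^k$ be a smooth map of odd degree with $f\circ\iota=\overline f$. Then every $\epsilon\in\{\pm1\}^k$ is the image of a fixed point of $\iota$.
\end{lemma}

\begin{proof}
Suppose that $f^{-1}(\epsilon)$ contains no fixed point. Then $\iota$ acts freely on the preimage $V$ of a small ball around $\epsilon$. On $V$ we write $f=\epsilon\ast e^{i\phi}$, where $\phi\colon V\to\R^k$ satisfies $\phi\circ\iota=-\phi$. Thus $\phi$ is a section of a vector bundle of rank $k$ over the manifold $V/\iota$, and its zero set is compact. Perturb it near this set so that it becomes transverse to the zero section. The resulting map is homotopic to $f$ and has $\epsilon$ as a regular value. The fiber over $\epsilon$ consists of free orbits of $\iota$, so the degree is even, a contradiction.
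\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:main}
The following statements hold for every system \eqref{eq:system}.
\begin{itemize}
\item[(i)] The fundamental classes of the regular phase classes are linearly independent in $H_k(X)$.
\item[(ii)] At most $\mu(N)$ compact phase classes contain a nondegenerate point.
\item[(iii)] If a regular phase class $T$ contains $q\ge1$ nondegenerate positive roots, then
\[q\le b_*(T)-2^k+1.\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $T_1,\dots,T_l$ be distinct compact phase classes. Choose pairwise disjoint compact neighborhoods $V_s$ of the $T_s$ with $V_s\cap Z=T_s$, and an open ball $U$ around $p$ that avoids the compact sets $\Phi(\partial V_s)$. Then each $\Omega_s=V_s\cap\Phi^{-1}(U)$ is open and closed in $\Phi^{-1}(U)$.

(i) If the $T_s$ are regular, we may take the $V_s$ to be tubular neighborhoods. Then $[T_s]$ is nonzero in $H_k(V_s)$, and hence in $H_k(\Omega_s)$. The classes $[T_s]$ are therefore independent in $H_k(\Phi^{-1}(U))$. By Lemma~\ref{lem:runge}, they remain independent in $H_k(X)$.

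(ii) If each $T_s$ contains a nondegenerate point, then each $\Phi(\Omega_s)$ is a neighborhood of $p$. By Sard's theorem, these sets contain a common regular value $p'$ of $\Phi$. The fiber $\Phi^{-1}(p')$ is the phase locus for some other choice of $\kappa$, and it has a regular class in each $\Omega_s$. Now (i) and \eqref{eq:betti} give $l\le\mu(N)$.

(iii) By (i), we have $[T]\neq0$ in $H_k(X)$. By Theorem~\ref{thm:OS}, some product of $k$ of the generators of $H^1(X)$ is nonzero on $[T]$. This means that there are indices $j_1,\dots,j_k$ for which the phases of $y_{j_1}/y_1,\dots,y_{j_k}/y_1$ define a map $f\colon T\to(S^1)^k$ of odd degree.

Complex conjugation preserves $Z$. Since $T$ contains a real point, it also preserves $T$. Let $T_\R\subseteq T$ be its fixed set. By Lemma~\ref{lem:odd}, the locally constant map $f\colon T_\R\to\{\pm1\}^k$ is surjective. Hence $T_\R$ has at least $2^k-1$ connected components that do not meet $X_{>0}$. Each nondegenerate positive root is an isolated point of $T_\R$, and so a further component. The Smith inequality $b_*(T_\R)\le b_*(T)$ \cite[Chapter III]{Br} now gives $q+2^k-1\le b_*(T)$.
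\end{proof}

\begin{corollary}\label{cor:excess}
If all phase classes are regular, then the number of nondegenerate positive roots of \eqref{eq:system} is at most
\[
\mu(N)+\sum_T\big(b_*(T)-2^k\big),
\]
where $T$ runs over the classes that contain such a root.
\end{corollary}

\begin{proof}
Sum Theorem~\ref{thm:main}(iii) over these classes and use Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{remark}\label{rem:generic}
The hypothesis of Corollary~\ref{cor:excess} can always be arranged without changing $N$ or losing nondegenerate positive roots. Perturb the exponents to rational vectors such that, for every forest with $n$ edges on $\{1,\dots,r\}$, the $n$ differences $\alpha_i-\alpha_j$ along its edges are linearly independent. Then clear denominators.

The map $\Phi$ is now proper. Otherwise, a limit of rescaled vectors $-\log|y|$ gives a nonconstant point $w$ of the Bergman fan $\Trop(\ker N)$ with $Bw=0$, say $w=c\one+A^\top z$. The cones of this fan correspond to flags of flats \cite[Chapter 4]{MS}, so $w$ has at most $k+1=r-n$ distinct coordinates. It is therefore constant along the edges of a forest with $n$ edges. This forces $z=0$, a contradiction. Finally, perturb $\kappa$ so that $p$ is a regular value.
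\end{remark}

\begin{example}
For $k=1$, every regular class is a circle. Corollary~\ref{cor:excess} and Remark~\ref{rem:generic} thus recover Bihan's sharp bound $n+1$ for all systems with $n+2$ monomials \cite{Bi07}. For $k=2$, a class of genus $g$ contributes $2g-2$ to the sum. The system of \cite{WW} has $n=k=2$ and eight positive roots, while $\mu(N)\le6$. After the perturbation above, it must therefore have a phase class of genus at least two.
\end{example}

\section{Robust positive roots}\label{sec:robust}

We now make the two notions of robustness precise. They concern imaginary and real perturbations of $\log\kappa$, respectively.

\begin{definition}
Let $x$ be a positive root of \eqref{eq:system}, and let $R>1$.
\begin{itemize}
\item[(i)] The root $x$ is \emph{phase-robust} if there is a continuous map $\xi\colon\R^r\to(\C^*)^n$ with $\xi(0)=x$ such that $\xi(\theta)$ is a nondegenerate root for the parameters $\kappa\ast e^{i\theta}$, for all $\theta$.
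\item[(ii)] Put $Q_R=(-\log R,\log R)^r$. The root $x$ is \emph{$R$-robust} if there is a continuous map $\xi\colon Q_R\to\R^n_{>0}$ with $\xi(0)=x$ such that $\xi(u)$ is a nondegenerate root for the parameters $\kappa\ast e^{u}$, for all $u$.
\end{itemize}
\end{definition}

In (i), the root need not return to $x$ after a full turn. Neither condition places a restriction on the remaining roots of the system.

\subsection{Changing the phases}

\begin{lemma}\label{lem:torus}
A positive root is phase-robust if and only if its phase class is compact and consists of nondegenerate points. In this case, the class is regular and diffeomorphic to $(S^1)^k$.
\end{lemma}

\begin{proof}
Let $x$ be phase-robust. By the implicit function theorem, a continuous family of nondegenerate roots over $\R^r$ is determined by its value at $0$. There are only finitely many nondegenerate roots, so $\xi$ has only finitely many translates under $2\pi\Z^r$. Hence $\xi$ is periodic under a sublattice of finite index. The image of $\gamma(\theta)=[\kappa\ast e^{i\theta}\ast\xi(\theta)^A]$ is thus a compact connected set of nondegenerate points of $Z$. Near each of them, $Z$ is a $k$-manifold with coordinates $\operatorname{Im}(B\log y)$. In these coordinates $\gamma(\theta)$ equals $B\theta$ plus a constant. The image of $\gamma$ is therefore open in $Z$, so it is the phase class of $x$.

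Conversely, suppose that the class $T$ of $x$ is compact and consists of nondegenerate points. Then it is regular, and the closed forms $\operatorname{Im}\omega_i$ form a coframe on it. The dual vector fields commute, so their flows define a locally free transitive action of $\R^k$. Hence $T$ is a torus. Let $g\colon\R^k\to T$ be the orbit map of $x$, normalized so that $y_1=1$. Let $\ell(\theta)$ be the continuous logarithm of $g(B\theta)$ that is real at $0$. Then $B\ell(\theta)=p+iB\theta$, so
\[\ell(\theta)-\log\kappa-i\theta=c(\theta)\one+A^\top z(\theta)\]
for unique continuous functions $c$ and $z$. By Lemma~\ref{lem:gale}, the map $\xi=e^z$ shows that $x$ is phase-robust.
\end{proof}

Let $d$ be the largest number of nondegenerate roots in $(\C^*)^n$ that occurs for parameters in $(\C^*)^r$. The \emph{discriminant} $\nabla\subseteq(\C^*)^r$ is the set of parameters with fewer than $d$ such roots. It lies in a proper algebraic subset, and its \emph{amoeba} is $\log|\nabla|\subseteq\R^r$.

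\begin{theorem}\label{thm:phase}
The system \eqref{eq:system} has at most $\mu(N)$ phase-robust positive roots. If $\log\kappa\notin\log|\nabla|$, then it has at most $\mu(N)$ nondegenerate positive roots.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:torus}, the class $T$ of a phase-robust root has $b_*(T)=2^k$. By Theorem~\ref{thm:main}(iii), it contains no other nondegenerate positive root. By Theorem~\ref{thm:main}(ii), there are at most $\mu(N)$ such classes.

If $\log\kappa\notin\log|\nabla|$, then there are exactly $d$ nondegenerate roots for each of the parameters $\kappa\ast e^{i\theta}$. They form a covering space of $\R^r$, which is necessarily trivial. Hence every nondegenerate positive root is phase-robust.
\end{proof}

For instance, the second statement applies whenever some polynomial vanishing on $\nabla$ has one term whose modulus at $\kappa$ exceeds the sum of the moduli of the others. It also applies far from the tropical limit.

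\begin{example}\label{ex:bounded}
Consider the system
\[3x_1^3+1-x_1x_2=0,\qquad x_1^3+3-x_2=0,\]
with one parameter for each of the four monomials. Here $\mu(N)=3$. Eliminating $x_2$ gives $(x_1^2-1)(x_1^2-3x_1+1)=0$, so there are three positive roots. Write the points of $X$ as $[s:1:3s+1:s+3]$. The phase locus is the compact curve $|g(s)|=1$, where $g(s)=s(s+3)^3/(3s+1)^3$. The degenerate points of $X$ are the two zeros of $3s^2-14s+3$. They are the local extrema of $g$ between the three positive solutions of $g(s)=1$, so they do not lie on $Z$. Hence all three roots are phase-robust. On the other hand, $\Trop^+(\ker N)$ has only two maximal cones, so the tropical bound of \cite{RT} is at most two.
\end{example}

\subsection{Changing the moduli}

The phase class of an $R$-robust root need not be a torus. Instead, we will find a torus near each such root and detect it by intersecting with $X_{>0}$. Put $U_R=p+BQ_R$, an open convex subset of $\R^k$.

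\begin{lemma}\label{lem:sheets}
Each $R$-robust root $x$ determines a continuous section $\sigma_x\colon U_R\to X_{>0}$ of $\Phi$ with $\sigma_x(p)=x$. Its image $S_x$ is a connected component of $X_{>0}\cap\Phi^{-1}(U_R)$, and distinct roots give distinct components.
\end{lemma}

\begin{proof}
The point $\gamma(u)=[\kappa\ast e^u\ast\xi(u)^A]$ satisfies $\Phi(\gamma(u))=p+Bu$, and $\Phi|_{X_{>0}}$ is a local diffeomorphism there. Hence $\gamma$ is constant on the convex fibers of the open map $u\mapsto p+Bu$, and it descends to a continuous section $\sigma_x$. Its image is connected and open in $X_{>0}$. It is closed in $\Phi^{-1}(U_R)$, being the fixed set of $\sigma_x\circ\Phi$. Finally, $S_x$ contains only one point over $p$.
\end{proof}

Let $L\subseteq\R^r$ be a subspace of dimension $k+1$. We call a basis $v_0,\dots,v_k$ of $L$ an \emph{$R$-frame} if there is a surjection $\pi\colon\{1,\dots,r\}\to\{0,\dots,k\}$ such that, for every $j$,
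\begin{equation}\label{eq:frame}
v_{\pi(j),j}-\sum_{i\neq\pi(j)}|v_{i,j}|>\frac1R\qquad\text{and}\qquad\sum_{i=0}^k|v_{i,j}|<R .
\end{equation}

\begin{lemma}\label{lem:frame}
For every $r$ there is a constant $R(r)$ such that every subspace $L\subseteq\R^r$ containing $\one$ has an $R(r)$-frame.
\end{lemma}

\begin{proof}
First fix $L$. The cone $L\cap\R^r_{\ge0}$ is pointed and spans $L$. Choose a complete flag $F_0\subsetneq\dots\subsetneq F_k$ of its nonzero faces, and a point $e_i$ in the relative interior of each $F_i$. The supports of $e_0,\dots,e_k$ increase strictly, and the last one is $\{1,\dots,r\}$. Let $\pi(j)$ be the least $i$ with $e_{i,j}>0$. For small $\varepsilon>0$, the vectors $v_i=\varepsilon^ie_i$ satisfy \eqref{eq:frame} for some $R$.

The inequalities \eqref{eq:frame} are strict, so the same $R$ works for all subspaces close to $L$. The subspaces containing $\one$ form a compact subset of each Grassmannian, and the lemma follows.
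\end{proof}

\begin{theorem}\label{thm:real}
For all $N$, $A$ and $\kappa$, the system \eqref{eq:system} has at most $\mu(N)$ positive roots that are $R(r)$-robust.
\end{theorem}

\begin{proof}
Put $R=R(r)$ and $\Omega=\Phi^{-1}(U_R)$. Let $x$ be an $R$-robust root and $y=\kappa\ast x^A$. The subspace $\diag(y)^{-1}\ker N$ contains $\one$, so it has an $R$-frame $v_0,\dots,v_k$. Consider the torus
\[
T_x=\big\{[\,y\ast(v_0+\zeta_1v_1+\dots+\zeta_kv_k)\,]\;\big|\;\zeta\in(S^1)^k\big\}.
\]
By \eqref{eq:frame}, every coordinate of $v_0+\sum_i\zeta_iv_i$ has modulus strictly between $1/R$ and $R$. Hence $T_x\subseteq\Omega$.

The $\zeta_i$ are affine coordinates defined over $\R$. Thus $T_x$ meets the real locus of $X$ transversally, in the points with $\zeta\in\{\pm1\}^k$. At such a point the $j$-th coordinate has the sign of $\zeta_{\pi(j)}$, where $\zeta_0=1$. Since $\pi$ is surjective, the only point of $T_x$ in $X_{>0}$ is $[y']$ with $y'=y\ast\sum_iv_i$. Along the segment from $y$ to $y'$, each coordinate changes by a factor strictly between $1/R$ and $R$. This segment therefore lies in $X_{>0}\cap\Omega$, and so $[y']\in S_x$.

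By Lemma~\ref{lem:sheets}, the sets $S_x$ are disjoint closed $k$-dimensional submanifolds of the $2k$-manifold $\Omega$. We have shown that the mod $2$ intersection number of $T_x$ with $S_{x'}$ is $1$ for $x=x'$ and $0$ otherwise. Hence the classes $[T_x]$ are linearly independent in $H_k(\Omega)$. Lemma~\ref{lem:runge} and \eqref{eq:betti} complete the proof.
\end{proof}

The constant $R(r)$ comes from a compactness argument and is not explicit. Theorem~\ref{thm:converse} below gives an explicit constant that depends on $N$.

\section{Applications}\label{sec:applications}

\subsection{A converse to the tropical lower bound}

We first check that roots obtained from binomial initial systems are robust in both senses. Consider polynomials $f_i=\sum_jc_{ij}t^{h_{ij}}x^{\alpha_j}$, for $1\le i\le n$, with $c_{ij},h_{ij}\in\R$. For each $t>0$ we regard them as a system \eqref{eq:system} with $\kappa=\one$. We call $v\in\R^n$ a \emph{binomial point} if the following holds. For each $i$, the minimum of $h_{ij}+\alpha_j\cdot v$ over the $j$ with $c_{ij}\neq0$ is attained at exactly two indices $a_i,b_i$, whose coefficients have opposite signs. Moreover, the $n$ vectors $\alpha_{a_i}-\alpha_{b_i}$ are linearly independent.

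\begin{lemma}\label{lem:binomial}
Let $v$ be a binomial point and $R>1$. There is $x_0\in\R^n_{>0}$ such that, for all sufficiently small $t>0$, the system has a root $t^v\ast(x_0+o(1))$ that is both phase-robust and $R$-robust.
\end{lemma}

\begin{proof}
Introduce the parameters $e^{u+i\theta}$ with $(u,\theta)\in\overline{Q_R}\times\R^r$. Substitute $x=t^v\ast\xi$, and divide each equation by its lowest power of $t$. As $t\to0$, the system converges to a binomial system, uniformly in $(u,\theta)$ and locally uniformly in $\xi\in(\C^*)^n$. The binomial system has a nondegenerate root $\xi_0(u,\theta)$ whose logarithm is an affine function of $u+i\theta$ with real coefficients. The pairs $(e^{u+i\theta},\xi_0(u,\theta))$ range over a compact set. By the implicit function theorem, for small $t$ and all $(u,\theta)$ there is a unique root close to $\xi_0(u,\theta)$. It is nondegenerate and depends continuously on $(u,\theta)$. For $\theta=0$ it is real by uniqueness, and hence positive.
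\end{proof}

For $h\in\R^r$, let $\tau(h)$ be the cardinality of $(\Trop^+(\ker N)-h)\cap\rowspan(A)$. We call $h$ \emph{generic} if $h+\rowspan(A)$ meets the Bergman fan of $\ker N$, subdivided by flags of flats, only in the relative interiors of maximal cones and only transversally. This holds outside finitely many hyperplanes. Rose and Telek \cite{RT} proved that \eqref{eq:system} has at least $\tau(h)$ positive roots for generic $h$, $\kappa=t^h$ and small $t$.

Put $K=\ker N\cap\R^r_{\ge0}$. Choose a vector $v_F$ in the relative interior of each nonzero face $F$ of $K$. Let $\chi\ge1$ be such that all nonzero entries of these vectors lie in $[1/\chi,\chi]$. Note that $\chi$ does not involve the exponents.

\begin{theorem}\label{thm:converse}
Let $R>\chi$. For every $h$ sufficiently close to $-\log\kappa$, the system \eqref{eq:system} has at most $\tau(h)$ positive roots that are $R$-robust. Moreover,
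\[
\max_{\kappa\in\R^r_{>0}}\#\{R\text{-robust positive roots}\}\;=\;\max_{h\text{ generic}}\tau(h)\;\le\;\mu(N).
\]
\end{theorem}

\begin{proof}
A vector $w$ lies in $\Trop^+(\ker N)$ if and only if each set $\{j\mid w_j\le c\}$ is the support of a vector in $K$; see \cite{AKW} and \cite[Section 4.1]{RT}. Let $\one_F$ be the indicator vector of the support of $F$. Let $K'$ be the union of the simplicial cones spanned by the $\one_F$ along chains of faces. The positive vectors in $K'$ are then exactly the vectors $e^{-w}$ with $w\in\Trop^+(\ker N)$. The corresponding cones spanned by the $v_F$ form a barycentric subdivision of $K$. Thus
\[\Psi\Big(\sum_F\lambda_F\one_F\Big)=\sum_F\lambda_Fv_F\]
defines a homeomorphism $K'\to K$, and $z_j/\chi\le\Psi(z)_j\le\chi z_j$ for all $j$. It induces a homeomorphism $W\colon X_{>0}\to\Trop^+(\ker N)/\R\one$ with
\[
\Phi(y)+B\,W(y)\in D:=B\,[-\log\chi,\log\chi]^r\qquad\text{for all }y\in X_{>0}.
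\]

If $h$ is close to $-\log\kappa$, then the compact convex set $D-Bh$ lies in $U_R$. For an $R$-robust root $x$, the continuous map
\[q\longmapsto q+B\,W(\sigma_x(q))-Bh\]
sends $D-Bh$ to itself. By Brouwer's theorem it has a fixed point, so there is $w_x\in W(S_x)$ with $Bw_x=Bh$. We choose the representative of $w_x$ for which $w_x-h\in\rowspan(A)$. The sets $S_x$ are disjoint, so the points $w_x$ are distinct. This proves the first claim. Taking $h$ generic also shows that the first maximum is at most the second.

Now let $h$ be generic, and let $w=h+A^\top v\in\Trop^+(\ker N)$. The coordinates of $w$ take exactly $k+1$ values. The initial degeneration of $\ker N$ at $w$ has dimension $k+1$, splits along the level sets of $w$, and lies in no coordinate hyperplane. It is therefore a direct sum of lines, and it is defined by $n$ binomials. After row operations on $N$, these are the initial forms of the $n$ equations. Their coefficients have opposite signs because $w\in\Trop^+(\ker N)$. Their exponent differences are independent by transversality. So $v$ is a binomial point of the system with $\kappa=t^h$.

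Distinct points $v$ give distinct roots for small $t$. By Lemma~\ref{lem:binomial}, there are thus at least $\tau(h)$ roots that are both $R$-robust and phase-robust. This proves the equality, and Theorem~\ref{thm:phase} gives $\tau(h)\le\mu(N)$.
\end{proof}

\subsection{Sharp fewnomial bounds}

We first consider systems with one parameter for each monomial. A root that is robust under changes of all coefficients is in particular robust in this sense.

\begin{corollary}\label{cor:unmixed}
Among systems of $n$ real equations in $n$ variables with $n+k+1$ monomials in total, the maximal number of phase-robust positive roots is exactly $\binom{n+k}{n}$. The same holds for $R$-robust positive roots, for every $R\ge R(n+k+1)$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorems~\ref{thm:phase} and~\ref{thm:real} together with \eqref{eq:betti}. Bihan \cite[Section 5]{Bi26} constructs $a_0,\dots,a_{n+k}\in\Z^n$ and $\eta\in\R^n$ such that the system $\sum_j(-1)^jt^{-\eta_ij}x^{a_j}=0$, for $1\le i\le n$, has $\binom{n+k}{n}$ alternating fully mixed cells. Their dual points are distinct binomial points, so Lemma~\ref{lem:binomial} gives the lower bounds.
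\end{proof}

Next, let the $i$-th equation have $m_i\ge2$ terms, each with its own parameter. Then $N$ is block diagonal with one row of signs in each block, and $\kappa$ lists the moduli of the coefficients. For generic $h$, the number $\tau(h)$ counts the alternating mixed cells of the induced subdivision. Its maximum is the bound conjectured by Itenberg and Roy \cite{IR}.

\begin{corollary}\label{cor:mixed}
Consider such a system, and put $m=\max_im_i$.
\begin{itemize}
\item[(i)] It has at most $\prod_i(m_i-1)$ phase-robust positive roots. In particular, Kushnirenko's bound holds outside the amoeba of the discriminant. The bound is attained for all $m_1,\dots,m_n$.
\item[(ii)] The number of $\sqrt m$-robust positive roots is at most the Itenberg--Roy bound, and hence at most $\prod_i(m_i-1)$. The Itenberg--Roy bound is attained for every choice of supports and signs.
\end{itemize}
\end{corollary}

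\begin{proof}
We have $\mu(N)=\prod_i(m_i-1)$, so the bound in (i) is Theorem~\ref{thm:phase}. By Lemma~\ref{lem:binomial}, it is attained by the equations $\sum_{j<m_i}(-1)^jt^{j^2}x_i^j=0$ for small $t$.

For (ii), suppose that the support of a face $F$ of $K$ contains $a\ge1$ positive and $b\ge1$ negative terms of an equation. Give them the entries $\sqrt{b/a}$ and $\sqrt{a/b}$ in $v_F$, respectively. Then we may take $\chi=\sqrt{m-1}$, and Theorem~\ref{thm:converse} applies.
\end{proof}

\subsection{Chemical reaction networks}

Consider a mass-action network with $n$ species and $l$ reactions, whose stoichiometric matrix has rank $s$. Its positive steady states in a stoichiometric compatibility class are the positive roots of
\[
N_0\diag(\kappa)\,x^Y=0,\qquad Wx=T .
\]
Here $N_0$ consists of $s$ independent rows of the stoichiometric matrix, $Y$ is the reactant matrix, the rows of $W\in\R^{(n-s)\times n}$ are independent conservation laws, and $T$ is the vector of total amounts. We call a steady state phase-robust if it continues as a nondegenerate root under all rotations of the rate constants $\kappa$, with $W$ and $T$ fixed.

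\begin{corollary}
The number of phase-robust positive steady states in a compatibility class is at most
\[
\mu(N_0)\cdot\mu\big((W\mid -T)\big)\;\le\;\binom{l-1}{s}\binom{n}{s},
\]
whatever the reactant matrix is.
\end{corollary}

\begin{proof}
Following \cite{RT}, write the equations in the form \eqref{eq:system}, with monomials $(x^Y,x,1)$ and diagonal blocks $N_0$ and $(W\mid-T)$. Rotate the three groups of columns by angles $\theta$, $\phi$ and $\phi_0$. The substitution $x'=e^{i(\phi-\phi_0\one)}\ast x$ restores the linear equations, and it leaves the rate constants rotated by $\theta-Y^\top(\phi-\phi_0\one)$. Hence a phase-robust steady state is a phase-robust root of the larger system. The claim follows from Theorem~\ref{thm:phase}, the multiplicativity of $\mu$, and \eqref{eq:betti}.
\end{proof}

\end{document}
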